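\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\LD}{\mathcal L_{\mathrm{Dual}}}

\begin{document}
\title{Duality for boundary driven transport models by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carinci, Giardin\`a, Giberti and Redig that the boundary driven inclusion process, exclusion process, independent walkers and Brownian energy process are dual to particle systems with absorbing boundaries. All four dualities, reservoirs included, are read off from one polynomial identity in two variables. This identity needs no calculation: its two sides have degree at most $n$ and visibly agree on the configurations with at most $n$ particles. The diffusion is its part of top degree, and a reservoir is a site that carries no dual particle.
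\end{abstract}

\section{Introduction}

A chain that exchanges particles or energy with two different reservoirs settles in a stationary state which is rarely known explicitly. For some models its moments can still be studied, because they are given by a few dual particles that move on the chain until they are absorbed at its ends. This goes back to \cite{KMP} for heat conduction and to \cite{Spo} for simple exclusion, and was extended in \cite{SS,GKRV,GRV}. Carinci, Giardin\`a, Giberti and Redig \cite[Theorem 4.1]{CGGR} established it, with general boundary rates, for the Symmetric Inclusion Process (SIP), the Symmetric Exclusion Process (SEP), Independent Random Walkers (IRW) and the Brownian Energy Process (BEP).

The proof in \cite{CGGR} takes the bulk dualities from \cite{GKRV}, where they come from representations of Lie algebras (see also \cite{SSV}). It then checks the boundary terms by a computation with factorials, written out for the SIP. Other routes have since been found. The boundary terms can be handled by conjugation with the exponential of a spin operator \cite{FGK}, and the bulk terms by generating functions \cite{RS}. Closest to the present paper is \cite{CGR}. There one computes that the bulk generator commutes with the removal of a particle, derives a formula for factorial moments by recursion, and concludes by reversibility. Each of these arguments rests on working out a commutator, or the action of some operators on the duality function or its generating function.

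In this paper that work is replaced by three observations.
\begin{enumerate}
\item The generator of a bond does not raise the degree of a polynomial and conserves particles. By interpolation, these two facts give its action on binomial coefficients. Detailed balance turns the resulting identity into self-duality.
\item The terms of top degree in the same identity give the duality of the BEP.
\item Since the identity is polynomial, occupation numbers may be real. A reservoir is then exactly a site with a real occupation number and no dual particle, so the boundary duality is a special case of the bulk one.
\end{enumerate}
The only algebra left is a Taylor expansion and one line of detailed balance. The bound on degrees also gives the passage from generators to expectations, which is left implicit in \cite{CGGR}. No earlier duality result is used.

Several ingredients are borrowed. The first identity of Lemma \ref{key} is the infinitesimal form of the moment formula of \cite{CGR}, and the use of detailed balance follows \cite{GKRV,CGR}. The Taylor expansion is the one behind the scaling limit in \cite[Section 2.3]{CGGR}. Site-dependent weights, and reservoir rates written in the shape of bond rates, appear in \cite{FRS}, which refers to the computation of \cite{CGGR} for the proof of duality. Identifying a polynomial by its degree and its zeros is classical; see \cite{KS} for its use with symmetric polynomials. Preservation of degree is the defining property of polynomial processes \cite{CKT}, from which our last step is taken, and it is used for hydrodynamic limits in \cite{FGHS}. What we have not found in the literature is the proof of duality by interpolation, and the deduction of the boundary duality from the bulk identity by substitution.

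\section{The models}\label{models}

The processes live on the sites $\{1,\dots,L\}$ and have generators $\cL=\cL_a+\cL_0+\cL_b$, made of a left reservoir, a bulk and a right reservoir. We write $\eta^{i,\ell}$ for the configuration $\eta$ with one unit subtracted at $i$ and one added at $\ell$. Coordinates that $\eta$ does not have are ignored, and jumps of rate zero are omitted.

\subsection{Particle systems}

Given $\alpha,\beta,\gamma,\delta>0$, let
\begin{align}
\cL_0f(\eta)&=\sum_{\substack{1\le i,\ell\le L\\ |i-\ell|=1}}\eta_i(\theta+\sigma\eta_\ell)\,[f(\eta^{i,\ell})-f(\eta)],\label{bulk}\\
\cL_af(\eta)&=\alpha(\theta+\sigma\eta_1)\,[f(\eta^{0,1})-f(\eta)]+\gamma\eta_1\,[f(\eta^{1,0})-f(\eta)],\nonumber\\
\cL_bf(\eta)&=\delta(\theta+\sigma\eta_L)\,[f(\eta^{L+1,L})-f(\eta)]+\beta\eta_L\,[f(\eta^{L,L+1})-f(\eta)].\nonumber
\end{align}

\noindent{\bf Inclusion walkers SIP($2k$).} Here $\sigma=1$, $\theta=2k>0$ and the state space is $\Omega=\N_0^L$. As in \cite{CGGR}, $\gamma>\alpha$ and $\beta>\delta$.

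\smallskip
\noindent{\bf Exclusion walkers SEP($2j$).} Here $\sigma=-1$, $\theta=2j\in\N$ and $\Omega=\{0,\dots,2j\}^L$.

\smallskip
\noindent{\bf Independent random walkers IRW.} Here $\sigma=0$, $\theta=1$ and $\Omega=\N_0^L$.

\subsection{The diffusion}

\noindent{\bf Brownian energy process BEP($2k$).} Here $\sigma=1$, $\theta=2k>0$ and $\Omega=\R_+^L$. We denote the energies by $\eta_i$ as well, and put $\partial_i=\partial/\partial\eta_i$. For temperatures $T_a,T_b\ge0$,
\begin{gather*}
\cL_0=\sum_{i=1}^{L-1}\Big[\eta_i\eta_{i+1}(\partial_i-\partial_{i+1})^2-\theta(\eta_i-\eta_{i+1})(\partial_i-\partial_{i+1})\Big],\\
\cL_a=T_a(\theta\partial_1+\eta_1\partial_1^2)-\tfrac12\eta_1\partial_1,\qquad
\cL_b=T_b(\theta\partial_L+\eta_L\partial_L^2)-\tfrac12\eta_L\partial_L .
\end{gather*}
By the BEP we mean any continuous $\Omega$-valued solution of the martingale problem for $\cL$.

\medskip
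To each reservoir we attach an occupation $s$ and a weight $u>0$, listed in Table \ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
System & $s_a$ & $u_a$ & $s_b$ & $u_b$\\ \hline
SIP, SEP, IRW & $\alpha$ & $\gamma-\sigma\alpha$ & $\delta$ & $\beta-\sigma\delta$\\ \hline
BEP & $T_a$ & $1/2$ & $T_b$ & $1/2$\\ \hline
\end{tabular}
\caption{\label{tab}Occupations and weights of the reservoirs.}
\end{table}

\section{A single bond}

Consider two sites with real weights $\theta_1,\theta_2$. On polynomials in $x=(x_1,x_2)\in\R^2$ define
\begin{align*}
Bf(x)&=x_1(\theta_2+\sigma x_2)\,[f(x^{1,2})-f(x)]+x_2(\theta_1+\sigma x_1)\,[f(x^{2,1})-f(x)],\\
\widetilde B&=(\theta_2x_1-\theta_1x_2)\nabla+\sigma x_1x_2\nabla^2,\qquad \nabla=\partial_2-\partial_1 .
\end{align*}
For $\theta_1=\theta_2=\theta$, these are the terms of $\cL_0$ belonging to one bond, for the particle systems and for the BEP respectively.

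For $\xi,\zeta\in\N_0^2$ let $B(\xi,\zeta)$ be the coefficient of $f(\zeta)$ in $Bf(\xi)$. It vanishes unless $\zeta=\xi$ or $\zeta$ is a \emph{neighbour} of $\xi$, that is, $\xi^{1,2}$ or $\xi^{2,1}$. We write $|\cdot|$ for the sum of the coordinates, and set
\[
w_\theta(m)=\prod_{r=0}^{m-1}(\theta+\sigma r),\qquad
\pi(\xi)=\frac{w_{\theta_1}(\xi_1)}{\xi_1!}\,\frac{w_{\theta_2}(\xi_2)}{\xi_2!}.
\]

\begin{prop}\label{bond}
The operator $B$ has the following properties.
\begin{itemize}
\item[(i)] \emph{Degree.} $\widetilde B$ maps the space of homogeneous polynomials of degree $n$ into itself, and $B-\widetilde B$ lowers the degree.
\item[(ii)] \emph{Conservation.} For $\xi\in\N_0^2$, $Bf(\xi)=\sum_\zeta B(\xi,\zeta)f(\zeta)$, with the sum over $\zeta\in\N_0^2$ such that $|\zeta|=|\xi|$.
\item[(iii)] \emph{Detailed balance.} $\pi(\xi)B(\xi,\zeta)=\pi(\zeta)B(\zeta,\xi)$ for all $\xi,\zeta\in\N_0^2$.
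\end{itemize}
\end{prop}

\noindent{\bf Proof.} (i) By Taylor's formula,
\[
B=\theta_2x_1(e^{\nabla}-1)+\theta_1x_2(e^{-\nabla}-1)+\sigma x_1x_2(e^{\nabla}-2+e^{-\nabla}).
\]
The first nonzero terms of the three series add up to $\widetilde B$, and all later terms lower the degree.

(ii) Jumps preserve $|\xi|$, and a jump out of an empty site has rate zero.

(iii) Two neighbours have the form $(m_1+1,m_2)$ and $(m_1,m_2+1)$ with $m\in\N_0^2$. Both sides then equal $\pi(m)(\theta_1+\sigma m_1)(\theta_2+\sigma m_2)$. \qed

\medskip
The reservoirs are bonds too. Take $(\theta_1,\theta_2)=(u_a,\theta)$, let $g$ depend on the second variable only, and evaluate at $x=(s_a,\eta_1)$:
\begin{equation}\label{res}
\begin{aligned}
Bg&=s_a(\theta+\sigma\eta_1)\,[g(\eta_1+1)-g(\eta_1)]+(u_a+\sigma s_a)\,\eta_1\,[g(\eta_1-1)-g(\eta_1)],\\
\widetilde Bg&=(\theta s_a-u_a\eta_1)\,g'(\eta_1)+\sigma s_a\eta_1\,g''(\eta_1).
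\end{aligned}
\end{equation}
By Table \ref{tab}, the first line is $\cL_ag$ for the particle systems and the second is $\cL_ag$ for the BEP. The same holds for $\cL_b$. In particular, by (i), in all four models $\cL$ does not raise the degree of a polynomial.

\section{Duality}

\subsection{Dual processes}

A dual configuration is $\xi=(\xi_0,\dots,\xi_{L+1})$. It ranges over $\Omega_{\mathrm{Dual}}=\N_0^{L+2}$, except that for the SEP we require $\xi_1,\dots,\xi_L\le 2j$. The dual process $(\xi_t)_{t\ge0}$ has generator
\begin{equation}\label{dual}
\begin{aligned}
\LD f(\xi)={}&\sum_{\substack{1\le i,\ell\le L\\ |i-\ell|=1}}\xi_i(\theta+\sigma\xi_\ell)\,[f(\xi^{i,\ell})-f(\xi)]\\
&+u_a\xi_1\,[f(\xi^{1,0})-f(\xi)]+u_b\xi_L\,[f(\xi^{L,L+1})-f(\xi)].
\end{aligned}
\end{equation}
The duality function is
\begin{equation}\label{D}
D(\eta,\xi)=\Big(\frac{s_a}{u_a}\Big)^{\xi_0}\ \prod_{i=1}^Ld(\eta_i,\xi_i)\ \Big(\frac{s_b}{u_b}\Big)^{\xi_{L+1}},
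\end{equation}
where $0^0=1$ and
\[
d(y,m)=\frac{y(y-1)\cdots(y-m+1)}{w_\theta(m)}\quad\text{(SIP, SEP, IRW)},\qquad
d(y,m)=\frac{y^m}{w_\theta(m)}\quad\text{(BEP)}.
\]
Here $w_\theta(m)$ equals $\Gamma(2k+m)/\Gamma(2k)$ for the SIP and the BEP, $(2j)!/(2j-m)!$ for the SEP, and $1$ for the IRW. So \eqref{dual} and \eqref{D} are the four dual generators and duality functions of \cite{CGGR}.

\begin{theorem}[{\cite[Theorem 4.1]{CGGR}}]\label{main}
For each of the four processes of Section \ref{models}, and for all $\eta\in\Omega$, $\xi\in\Omega_{\mathrm{Dual}}$ and $t\ge0$,
\[
\E_\eta[D(\eta_t,\xi)]=\E_\xi[D(\eta,\xi_t)].
\]
\end{theorem}

\subsection{Interpolation}

For $\xi\in\N_0^2$ consider the polynomial $P_\xi$ and its part of top degree $\widetilde P_\xi$:
\[
P_\xi(x)=\binom{x_1}{\xi_1}\binom{x_2}{\xi_2},\qquad
\widetilde P_\xi(x)=\frac{x_1^{\xi_1}}{\xi_1!}\,\frac{x_2^{\xi_2}}{\xi_2!}.
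\]
The $P_\xi$ with $|\xi|\le n$ form a basis of the polynomials of degree at most $n$. Moreover
\begin{equation}\label{zeros}
P_\xi(x)=\mathbf 1_{\{x=\xi\}}\qquad\text{for }x\in\N_0^2\text{ with }|x|\le|\xi|,
\end{equation}
since such an $x\ne\xi$ has $x_i<\xi_i$ for some $i$.

\begin{lemma}\label{key}
For every $\xi\in\N_0^2$, as polynomials on $\R^2$,
\[
BP_\xi=\sum_{|\zeta|=|\xi|}B(\zeta,\xi)\,P_\zeta,\qquad\qquad
\widetilde B\widetilde P_\xi=\sum_{|\zeta|=|\xi|}B(\zeta,\xi)\,\widetilde P_\zeta .
\]
\end{lemma}

\noindent{\bf Proof.} Let $n=|\xi|$ and let $F$ be the difference of the two sides of the first identity. At a point $x\in\N_0^2$, conservation and \eqref{zeros} show that both sides equal $0$ if $|x|<n$, and that both equal $B(x,\xi)$ if $|x|=n$. So $F$ vanishes at all these points.

By Proposition \ref{bond}(i), $F$ has degree at most $n$, so $F=\sum_{|\zeta|\le n}c_\zeta P_\zeta$. If $F\neq0$, choose $\zeta$ with $c_\zeta\ne0$ and $|\zeta|$ minimal. Then \eqref{zeros} gives $F(\zeta)=c_\zeta\ne0$, a contradiction. This proves the first identity. By Proposition \ref{bond}(i) again, its homogeneous part of degree $n$ is the second. \qed

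\subsection{Proof of Theorem \ref{main}}

For the BEP, read $\widetilde B$ and $\widetilde P$ in place of the operator $B$ and the polynomials $P$; the matrix $B(\xi,\zeta)$ stays the same. Put $\Delta(x,\xi)=P_\xi(x)/\pi(\xi)$. If $\pi$ is nonzero at $\xi$ and at its neighbours, we divide the identity of Lemma \ref{key} by $\pi(\xi)$ and use detailed balance to get
\begin{equation}\label{two}
[B\Delta(\cdot,\xi)](x)=\sum_\zeta B(\xi,\zeta)\,\Delta(x,\zeta),\qquad x\in\R^2 .
\end{equation}

\noindent{\bf The bulk.} Take $\theta_1=\theta_2=\theta$. Then $\Delta(x,\xi)=d(x_1,\xi_1)\,d(x_2,\xi_2)$, and \eqref{two} says that the terms of $\cL$ and of $\LD$ belonging to a bond act in the same way on $D$. The weight $\pi$ can vanish only for the SEP, at a neighbour $\zeta$ with a coordinate equal to $2j+1$. In that case $P_\zeta(x)=0$ for $x\in\{0,\dots,2j\}^2$ and $B(\xi,\zeta)=0$. This $\zeta$ therefore contributes neither to Lemma \ref{key} nor to $\LD$, and the conclusion stands.

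\medskip
\noindent{\bf The reservoirs.} Take $(\theta_1,\theta_2)=(u_a,\theta)$ and $x=(s_a,\eta_1)$, and apply \eqref{two} to the pair $(0,m)$, where $m=\xi_1$. The function $\Delta(\cdot,(0,m))$ is $d(\cdot,m)$ of the second variable, so by \eqref{res} the left side is $\cL_a\,d(\cdot,m)$. If $m\ge1$, the only neighbour of $(0,m)$ is $(1,m-1)$. It is reached at rate $u_am$, and $\pi$ is nonzero at both pairs. Thus \eqref{two} reads
\[
[\cL_a\,d(\cdot,m)](\eta_1)=u_am\Big[\frac{s_a}{u_a}\,d(\eta_1,m-1)-d(\eta_1,m)\Big],
\]
which is trivially true for $m=0$. Multiplying by the other factors of $D$ turns the right side into $u_a\xi_1[D(\eta,\xi^{1,0})-D(\eta,\xi)]$. The right reservoir is the mirror image. Summing over bonds and reservoirs,
\begin{equation}\label{gen}
[\cL D(\cdot,\xi)](\eta)=[\LD D(\eta,\cdot)](\xi),\qquad \eta\in\Omega,\ \xi\in\Omega_{\mathrm{Dual}}.
\end{equation}

\noindent{\bf Expectations.} Let $\tau_R$ be the first time that $|\eta_t|\ge R$. The process stopped at $\tau_R$ is bounded, so Dynkin's formula holds for every polynomial $f$:
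\[
\E_\eta f(\eta_{t\wedge\tau_R})=f(\eta)+\E_\eta\int_0^{t\wedge\tau_R}\cL f(\eta_s)\,ds .
\]
For $p\in\N$ let $V=(1+|\eta|)^p$. As $\cL$ does not raise degrees, $\cL V\le C_pV$ on $\Omega$ for some $C_p>0$. Gronwall's lemma gives $\E_\eta V(\eta_{t\wedge\tau_R})\le e^{C_pt}V(\eta)$ for all $R$. Hence $\tau_R\to\infty$ almost surely, and every polynomial of $\eta_{s\wedge\tau_R}$ is bounded in $L^2$, uniformly in $R$ and $s\le t$. We may thus let $R\to\infty$ in Dynkin's formula. With $f=D(\cdot,\xi)$ and \eqref{gen}, the function $G_t(\xi)=\E_\eta[D(\eta_t,\xi)]$ satisfies
\[
G_t=D(\eta,\cdot)+\int_0^t\LD G_s\,ds .
\]
The dual process conserves $|\xi|$, so for each value of $|\xi|$ this is a finite linear system. Its unique solution is $G_t(\xi)=[e^{t\LD}D(\eta,\cdot)](\xi)=\E_\xi[D(\eta,\xi_t)]$. \qed

\begin{remark}
The argument treats one bond at a time and allows $\theta_1\neq\theta_2$. It therefore applies unchanged to a finite graph with symmetric conductances, site-dependent weights and any number of reservoirs, the setting considered for the particle systems in \cite{FRS}.
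\end{remark}

\end{document}
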